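\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dx}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{Approximate locality of the planar Laplacian random walk\\ under strong feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplacian-$b$ random walk on $\ZZ^2$ chooses each step with a weight equal to the $b$th power of the probability that simple random walk reaches a given target without hitting the path drawn so far. Lawler predicted that its scaling limit is $\SLE_\kappa$ with $\kappa=6/(2b+1)$. We disprove this for all sufficiently large $b$. We show that changing the target or the distant boundary changes the law of the walk in a macroscopic neighborhood of its starting point by an amount that is exponentially small in $b$, however fine the mesh. Consequently, if the scaling limit is an $\SLE_\kappa$, then $\kappa$ tends to $6$, and not to $0$, as $b\to\infty$.
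\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

\subsection{Laplacian growth at a single tip}
In the dielectric breakdown model \cite{NPW84}, each boundary site of a cluster is occupied at a rate given by a power of its harmonic measure. If growth is permitted only next to the most recent site, the cluster is a self-avoiding path. This is the Laplacian random walk of Lyklema, Evertsz and Pietronero \cite{LEP86}. We denote the power by $b$.

Two instances of the planar model are well understood. For $b=1$ it coincides with loop-erased random walk \cite{Law87}, which converges to the Schramm--Loewner evolution $\SLE_2$ \cite{LSW04}. For $b=0$ on the hexagonal lattice it is the exploration path of critical percolation, which converges to $\SLE_6$ \cite{Smi01,CN07}; simulations support the same limit on $\ZZ^2$ \cite{Ken15}. Hastings \cite{Has02} gave a non-rigorous analysis of off-lattice versions with general exponents. Lawler \cite{Law06} argued heuristically that the scaling limit of the lattice walk in a simply connected domain should be $\SLE_\kappa$ with
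\begin{equation}\label{lawler}
\kappa=\frac{6}{2b+1}.
\end{equation}
This is the value for which the boundary exponent $(6-\kappa)/(2\kappa)$ of $\SLE_\kappa$ equals $b$, and it agrees with both known cases. It would provide one family of lattice models for all $\kappa\in(0,6]$. To our knowledge, \eqref{lawler} has been neither proved nor disproved on $\ZZ^2$ for any $b\ne1$.

According to \eqref{lawler}, a walk with large $b$ should stay close to the hyperbolic geodesic leading to its target. A rigorous result in this spirit, for a different model, is due to Sola, Turner and Viklund \cite{STV19}. They showed that strong feedback in aggregate Loewner evolution makes each particle extend its predecessor, so that the cluster converges to a straight slit. (See \cite{Hig20} for an SLE limit of the same model at negative exponents.) Their method is to compare two attachment laws near the tip, by means of a ratio estimate that remains sharp at the boundary, and to show that the rare departures from straight growth do not accumulate.

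In this paper we carry the theme of strong feedback over to the Laplacian walk. Strong feedback again makes most steps extend the previous one. On the lattice, however, a straight extension follows a coordinate direction rather than a geodesic, and so it carries no information about the target. The outcome is the opposite of \eqref{lawler}.

\subsection{The Laplacian-$b$ random walk}
We regard $\ZZ^2$ as a subset of $\CC$, call its elements sites, and write
\[
\ZZ^2_+=\{z\in\ZZ^2:\Im z\ge1\},\qquad S_n=\{z\in\CC:|\Re z|\le n,\ |\Im z|\le n\}.
\]
Let $D\subset\ZZ^2$ agree with $\ZZ^2_+$ in $S_{2n}$. Let $v\notin D\cup S_{2n}$ be a site at which simple random walk from $i$ can first leave $D$. We call such a pair $(D,v)$ \emph{$n$-admissible}.

Fix $b>0$. The Laplacian-$b$ walk in $D$ from $0$ to $v$ is defined as follows. Set $\gamma_0=0$ and $\gamma_1=i$.
\begin{itemize}
\item Given $\gamma_0,\dots,\gamma_t$, let $h_t(z)$ be the probability that simple random walk from $z$ first leaves $D\setminus\{\gamma_1,\dots,\gamma_t\}$ at $v$.
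\item Choose $\gamma_{t+1}$ among the four neighbors $z$ of $\gamma_t$ with probabilities
\begin{equation}\label{rule}
p_t(z)=\frac{h_t(z)^b}{\sum_{z'\sim\gamma_t}h_t(z')^b}.
\end{equation}
\end{itemize}
We also count $(\ZZ^2_+,\infty)$ as admissible. In that case $h_t(z)$ is the limit, as $R\to\infty$, of $R$ times the probability of reaching height $R$ inside $\ZZ^2_+\setminus\{\gamma_1,\dots,\gamma_t\}$.

Let $\tau=\min\{t:\gamma_t\notin S_n\}$, and let $P^{D,v}_{b,n}$ denote the law of $(\gamma_0,\dots,\gamma_\tau)$.

\section{Overview of results}\label{overview}
A family of random curves is called local if the law of an initial segment depends neither on the target nor on the distant parts of the domain. Among the $\SLE_\kappa$ curves, only $\SLE_6$ has this property \cite{LSW01,Law05}. The Laplacian walk is exactly local in the limit $b\to0$. Our main result says that it also becomes local as $b\to\infty$. We write $H(P\,|\,P')=\EE_P[\log(\dx P/\dx P')]$ for relative entropy.

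\begin{theorem}[Approximate locality]\label{main}
There are absolute constants $A,a>0$ with the following property. For every $b>0$ there is an $n_0(b)$ such that, for all $n\ge n_0(b)$ and any two $n$-admissible pairs $(D,v)$ and $(D',v')$,
\[
H\big(P^{D,v}_{b,n}\,\big|\,P^{D',v'}_{b,n}\big)\le A\,b^2e^{-ab}.
\]
\end{theorem}

By Pinsker's inequality, the two walks can be coupled so that they agree step by step until they leave $S_n$, except on an event whose probability is exponentially small in $b$. The bound does not deteriorate as $n\to\infty$, and so it constrains scaling limits. In the next statement, convergence in law may refer either to curves modulo parametrization or to Loewner driving functions.

\begin{theorem}[Possible scaling limits]\label{sle}
There are absolute constants $b_0,A,a>0$ with the following property. Let $b\ge b_0$ and $\kappa\ge0$. Suppose that, along some sequence $n\to\infty$, the Laplacian-$b$ walks in $\ZZ^2_+$ with targets $\infty$ and $3n$, scaled by $1/n$, converge in law to chordal $\SLE_\kappa$ in $\HH$ with targets $\infty$ and $3$ respectively. Then
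\[
|\kappa-6|\le Ae^{-ab}.
\]
In particular, the prediction \eqref{lawler} is false on $\ZZ^2$ for every sufficiently large $b$.
\end{theorem}

\begin{remark}
We do not prove that a scaling limit exists, and our constants are too poor to decide \eqref{lawler} for moderate $b$. The prediction concerns all domains and targets, and the disproof uses two targets; we do not determine for which of the two the convergence fails. The argument relies on the lattice and says nothing about off-lattice walks.
\end{remark}

\subsection{Overview of the proof and organization of the paper}
Call a time $t$ a \emph{turn} if $\gamma_{t+1}-\gamma_t\ne\gamma_t-\gamma_{t-1}$, and a \emph{mistake} if
\[
h_t(\gamma_{t+1})\le(1-2^{-9})\max_{z\sim\gamma_t}h_t(z).
\]
By \eqref{rule}, each time is a mistake with conditional probability at most $2(1-2^{-9})^b$.

Let $\mu_t$ be the size of the tip after the complement of the path has been mapped onto $\HH$. Changing the target alters the ratios of the weights $h_t(z)$ at the tip by roughly $\mu_t/n$. The entropy in Theorem \ref{main} is therefore bounded, roughly, by the expected sum of $b^2\mu_t^2/n^2$ over the turns. The sum of $\mu_t^2$ over all times is controlled by the capacity of the path, which is $O(n^2)$. The same relation between squared harmonic measure and capacity is the starting point of Losev and Smirnov \cite{LS23}. We must show that the turns contribute only a small part of this sum.

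In \cite{STV19} the parameters can be tuned so that no bad step occurs at all. Here $b$ is fixed while $n\to\infty$, so every finite defect will occur. Moreover, many turns are not mistakes, because the walk has to turn when it runs into its own past. The core of the paper is thus a deterministic inequality, Proposition \ref{sum}, which bounds the total weight of the turns in terms of the total weight of the mistakes.

Section \ref{coordinates} introduces conformal coordinates and a capacity bound. In Section \ref{single} we use reflection in a lattice diagonal to show that a turn is a mistake whenever there is enough empty space on its outer side. In Section \ref{locality} we roll a large disk along the path, deduce that the remaining turns are either well screened or sparse, and prove both theorems. Two estimates on ratios of discrete harmonic functions are stated when needed and proved in Section \ref{ratios}.

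\subsubsection*{Notation}
The letters $A$ and $a$ denote large and small positive absolute constants, which may change from line to line; $\alpha$ is a small positive absolute exponent. We write $\langle z,w\rangle=\Re(z\bar w)$, and $B(x,r)$ is the open disk with center $x$ and radius $r$. The polygonal curve through $\gamma_0,\dots,\gamma_t$ is denoted by $\gamma[0,t]$. Throughout, $n$ is large and times satisfy $1\le t<\tau$.

\section{Conformal coordinates}\label{coordinates}

\subsection{Classical estimates}
Let $U\subsetneq\CC$ be simply connected, and put $d(z)=\dist(z,\partial U)$. Let $\psi_z$ map $U$ conformally onto the unit disk with $\psi_z(z)=0$. We normalize the hyperbolic metric to be $|\dx w|/\Im w$ on $\HH$. The following facts can be found in \cite{Pom92,GM05,Law05}.
\begin{itemize}
\item[(K)] (Koebe.) The hyperbolic length element is comparable to $|\dx z|/d(z)$. If $z$ and $z'$ are at hyperbolic distance $\ell$, then $|z-z'|+d(z')\le Ae^{2\ell}d(z)$.
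\item[(B)] (Beurling.) Let $\lambda\ge1$. Brownian motion from $z$ moves a distance $\lambda d(z)$ inside $U$ with probability at most $A\lambda^{-1/2}$. If $T\subset U$ is connected, and either $\diam T\le d(z)/\lambda$ or $\dist(z,T)\ge\lambda d(z)$, then $\diam\psi_z(T)\le A\lambda^{-1/2}$.
\item[(GH)] (Gehring--Hayman.) The diameter of a hyperbolic geodesic segment is at most $A$ times the diameter of any curve in $U$ with the same endpoints.
\item[(CT)] (Carleman--Tsuji.) Let $O$ be open and $\vartheta\in[\pi/2,2\pi)$. Suppose that for $r_1\le r\le r_2$ every arc of $O\cap\partial B(x,r)$ subtends an angle at most $\vartheta$. Then Brownian motion from a point of $B(x,r_1)$ reaches $\partial B(x,r_2)$ inside $O$ with probability at most $A(r_1/r_2)^{\pi/\vartheta}$.
\end{itemize}
The first assertion of (B) also holds for simple random walk \cite{Kes87}.

\subsection{The domain seen from the tip}
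Let $\Omega_t$ be the infinite component of $\ZZ^2_+\setminus\gamma[0,t]$. Let $U_t$ be the interior of the union of the closed unit squares centered at the sites of $\Omega_t$. These domains are simply connected and decrease with $t$. Neighboring sites of $\Omega_t$ are at bounded hyperbolic distance in $U_t$.

The neighbors of $\gamma_t$ that lie in $\Omega_t$ will be called \emph{options}. For every admissible pair, $h_t$ is positive and discrete harmonic on $\Omega_t\cap S_{2n-1}$, and it vanishes at the other sites of $S_{2n-1}$. In particular the options are exactly the possible values of $\gamma_{t+1}$, whatever the target.

Select an option $o_t$ by a fixed rule. Let $\varphi_t:U_t\to\HH$ be the conformal map with $\varphi_t(z)=z+O(1)$ at infinity and
\[
\varphi_t(o_t)=i\mu_t,\qquad \mu_t>0.
\]
The function $\Im\varphi_t(z)$ decreases with $t$ and is at most $\Im z$. By the \emph{ray} at time $t$ we mean the geodesic
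\[
\zeta_t(s)=\varphi_t^{-1}(i\mu_te^s),\qquad s\ge0.
\]
For $R\ge2$, let $y_t(R)$ be the value of $\Im\varphi_t$ at the point where the ray first reaches distance $R$ from $\gamma_t$. This is an increasing function of $R$. It measures the conformal size of the $R$-neighborhood of the tip.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] Consider the cycle of eight sites around $\gamma_t$. Given two options, the arc of this cycle which joins them and avoids $\gamma_{t-1}$ lies in $\Omega_t$. In particular, every option $z$ satisfies $a\mu_t\le\Im\varphi_t(z)\le|\varphi_t(z)|\le A\mu_t$.
\item[(ii)] For $2\le R\le R'$,
\[
\mu_t\le AR^{-1/2}y_t(R),\qquad y_t(R)\le A(R/R')^{1/2}y_t(R').
\]
\item[(iii)] We have $\mu_t\le A\sqrt n$, and $\{|\varphi_t|\le an\}\subset S_{3n/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Join the two options by a self-avoiding path in $\Omega_t$, and close it into a loop through $\gamma_t$. The connected set $\RR\cup\gamma[0,t-1]$ misses this loop, so it lies on the same side as $\gamma_{t-1}$. The sites in question lie on the loop or on the other side.

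(ii) This follows from (K), since $d(z)\le|z-\gamma_t|$.

(iii) The first bound follows from (ii) with $R=n$. For the second, extend $\varphi_t$ by reflection. Its derivative is bounded below outside $S_{3n/2}$, so the Koebe one-quarter theorem gives $|\varphi_t(z)-\varphi_t(o_t)|\ge an$ there.
\end{proof}

For $\xi\in\RR$ and $\sigma>0$, write
\[
\cD_t(\xi,\sigma)=\{z\in\Omega_t:|\varphi_t(z)-\xi|<\sigma\}.
\]
Functions on $\Omega_t$ are extended by zero to the other sites. We need the following boundary Harnack principle. Estimates of this type are known, see for instance \cite{Che16}, and we prove this version in Section \ref{ratios}.

\begin{lemma}\label{bhp}
There is an absolute constant $A_0$ such that, if $h$ and $h'$ are positive and discrete harmonic on $\cD_t(\xi,A_0\sigma)$, then $F=h'/h$ satisfies $\max F\le A\min F$ on $\cD_t(\xi,\sigma)$, and
\[
\osc_{\cD_t(\xi,\sigma')}F\le A(\sigma'/\sigma)^\alpha\osc_{\cD_t(\xi,\sigma)}F,\qquad 0<\sigma'\le\sigma.
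\]
\end{lemma}

\subsection{A capacity bound}
Partition the plane into boxes of side $R$. For a box $Q$, set
\[
Y_R(Q)=\max\{y_t(R):\gamma_t\in Q\},
\]
with $Y_R(Q)=0$ if there is no such $t$.

\begin{lemma}\label{packing}
For $2\le R\le An$ we have $\sum_QY_R(Q)^2\le An^2$. Consequently,
\begin{equation}\label{alltimes}
\sum_ty_t(R)^2\le AR^2n^2,\qquad\sum_t\mu_t^2\le An^2.
\end{equation}
\end{lemma}
\begin{proof}
In this proof we translate the picture so that the line $\Im z=1/2$ becomes the real axis. Write $kQ$ for the box concentric with $Q$ of side $kR$. The boxes for which $9Q$ meets the axis have $Y_R(Q)\le AR$, and together they contribute at most $A(1+n/R)R^2\le An^2$.

Let $Q$ be any other box with $Y=Y_R(Q)>0$. Choose $t$ with $\gamma_t\in Q$, and $z$ in the closure of $3Q$, such that $\Im\varphi_t(z)=Y$. Let $K$ be the union of the closed unit squares centered at $\gamma_1,\dots,\gamma_t$, and let $K'$ be the union of those whose centers lie outside $9Q$. Let $\widehat\PP_w$ be the law of Brownian motion from $w$ conditioned to stay in $\HH$. Let $E_Q$ be the event that it hits $K$ but not $K'$.

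The function $u(w)=\Im w\cdot\widehat\PP_w(\text{avoid }K')$ is nonnegative and harmonic in $7Q$, and it dominates $\Im\varphi_t$. By Harnack's inequality, $u\ge aY$ on $5Q$. Since $K$ joins $Q$ to the complement of $9Q$, the set $\partial U_t\cap5Q$ has harmonic measure at least $a$ from $z$. Its image under $\varphi_t$ therefore has length at least $aY$. If $X$ is the exit point from $U_t$ of ordinary Brownian motion, the strong Markov property gives
\[
\liminf_{r\to\infty}r^2\,\widehat\PP_{ir}(E_Q)\ge\liminf_{r\to\infty}r\,\EE_{ir}[u(X);X\in5Q]\ge aY^2.
\]

On $E_Q$, consider all the squares centered on the walk that are hit. The one with the smallest time index has its center in $9Q$. Hence a Brownian path belongs to at most $81$ of the events $E_Q$. Each of them implies a visit to $B(0,2n)$, which has $\widehat\PP_{ir}$-probability at most $An^2/r^2$. This proves the first claim. The bounds \eqref{alltimes} follow because a box contains at most $AR^2$ sites and $\mu_t\le y_t(2)$.
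\end{proof}

\section{Analysis of a single turn}\label{single}
In this section we fix a left turn $t$ and omit the subscript $t$. We use coordinates in which
\begin{equation}\label{frame}
\gamma_{t-1}=-1,\qquad\gamma_t=0,\qquad\gamma_{t+1}=i.
\end{equation}
Right turns are covered by symmetry. Let $z_j=-j-(j+1)i$ for $j\ge0$. These sites run backwards from the tip, just below the diagonal $\Re z=\Im z$.

\subsection{A reflection inequality}
\begin{lemma}\label{reflection}
Suppose that $z_0,\dots,z_J\in\Omega$, and let $g$ be the Green's function of simple random walk in $\Omega$ with pole $z_J$. Then $1\in\Omega$ and
\[
g(i)\le(1-2^{-8})\,g(1).
\]
\end{lemma}
\begin{proof}
Both $i$ and $z_0=-i$ are options, so $1$ and $1-i$ belong to $\Omega$ by Lemma \ref{basic}(i). Write $z^*=i\bar z$ for reflection in the diagonal, let $\Pi=\{z\in\ZZ^2:\Re z>\Im z\}$, and set
\[
u(z)=g(z)-g(z^*).
\]
The function $g$ is superharmonic on $\Omega$, and subharmonic at every site except $z_J\in\Pi$. Thus $u$ is superharmonic on $\Pi\cap\Omega$. It vanishes on the diagonal and at infinity. By the minimum principle, every component of $\{u<0\}\cap\Pi$ contains a site outside $\Omega$.

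Suppose, for a contradiction, that $u(1)<2^{-8}g(1)$. We claim that there is a lattice path $\pi$ in $\Pi$ with these properties: it starts at $1$; only its last site lies outside $\Omega$; and each of its sites $z$ satisfies
\begin{equation}\label{nodal}
g(z^*)>g(z),\qquad\text{or}\qquad z\in\{1,1-i\}\ \text{ and }\ g(z^*)>\tfrac{15}{16}g(z).
\end{equation}
This is immediate if $u(1)<0$ or $u(2)<0$. Otherwise, superharmonicity of $u$ at $1$ and the bound $g(1)\le4g(1-i)$ give
\[
u(1-i)\le4u(1)<\tfrac1{16}g(1-i).
\]
On the other hand $(-i)^*=-1\notin\Omega$, so $u(-i)=g(-i)\ge\frac14g(1-i)>4u(1-i)$. Superharmonicity at $1-i$ now forces $u(2-i)<0$ or $u(1-2i)<0$. The claim follows.

Next we show that every path in $\Omega$ from $i$ to $z_J$ meets $\pi$. Close such a path into a loop by adding the polygonal curve with vertices
\[
z_J,\quad z_J+i/2,\quad -i/2,\quad 0,\quad i.
\]
Every lattice edge crossed by the diagonal part of this curve has an endpoint among the $z_j$. Hence the loop misses the connected set formed by $\gamma[0,t-1]$ and the boundary line of the half-plane. This set contains $-1$ and the last site of $\pi$, so the loop has the same winding number about these two points. If the path avoided $\pi$, then so would the loop, and its winding numbers about $1$ and $-1$ would agree. But the segment $[-1,1]$ crosses the loop exactly once, at $0$.

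Let $M$ be the maximum of $g$ on $\pi$. We have shown that the component of $\Omega\setminus\pi$ containing $i$ does not contain the pole, so $g\le M$ there. By \eqref{nodal}, the reflected path $\pi^*$ lies in this component. Now apply \eqref{nodal} at a site $z\in\pi$ with $g(z)=M$. The first alternative contradicts $g(z^*)\le M$. In the second, $z^*$ is adjacent to $0$ or to $-1$, where $g$ vanishes. Then $g(z^*)\le\frac34M$, which is again a contradiction.
\end{proof}

\subsection{Turns beside an empty disk}
\begin{lemma}\label{disk}
There are absolute constants $\theta\in(0,1/10)$ and $\rho_0$ with the following property. Let $\rho\ge\rho_0$ and $c=\rho e^{i\nu}$, where
\[
-\frac\pi2\le\nu\le-\frac\pi4+\theta.
\]
Suppose that $B(c,\rho)$ meets neither $\gamma[0,t]$ nor the boundary of the half-plane, that $c\in U$, and that $\Im\varphi(c)\ge\rho^{-1/4}\mu$. Then the turn \eqref{frame} is a mistake.
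\end{lemma}
\begin{proof}
Let $J$ be a large constant. Choose $\theta$ so small, and then $\rho_0$ so large, that $z_0,\dots,z_J\in B(c,\rho)$. All sites of this disk belong to $\Omega$, since $c\in U$.

Let $\psi=(\varphi-i\mu)/(\varphi+i\mu)$, which maps the chosen option to $0$. By (K) we have $1-|\psi(c)|\le A\rho^{-1/2}$, and therefore
\[
|1-\psi(c)|^2=\frac{\mu}{\Im\varphi(c)}\big(1-|\psi(c)|^2\big)\le A\rho^{-1/4}.
\]
The site $z_J$ can be joined to $c$ by a curve in $U$ that stays at distance at least $J/2$ from the tip. By (B),
\[
\frac{2\mu}{|\varphi(z_J)+i\mu|}=|1-\psi(z_J)|\le A\big(J^{-1/2}+\rho^{-1/8}\big).
\]
Thus $|\varphi(z_J)|/\mu$ is as large as we wish if $J$ and $\rho_0$ are large. By Lemma \ref{basic}(iii), both $h$ and the Green's function $g$ of Lemma \ref{reflection} are then harmonic on $\cD(0,K\mu)$, with $K$ as large as we wish. Lemmas \ref{bhp} and \ref{reflection} give
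\[
\frac{h(i)}{h(1)}\le(1+AK^{-\alpha})\frac{g(i)}{g(1)}\le1-2^{-9}.\qedhere
\]
\end{proof}

\section{Turns, mistakes and approximate locality}\label{locality}

\subsection{The geometry near a turn}
At the tip of a straight slit, $y_t(R)$ grows like $R^{1/2}$. A box of side $R$ may contain up to $R^2$ turns, so to gain anything from Lemma \ref{packing} we need growth faster than $R$. For a class of turns with only $O(R)$ members per box, growth faster than $R^{1/2}$ is enough. We now show that, away from mistakes, every turn falls under one of these two cases.

Call $t$ an \emph{$R$-record} if there are $s\in\{t,t+1\}$ and $e\in\{\pm1,\pm i\}$ such that
\[
\langle\gamma_s-\gamma_u,e\rangle>0\qquad\text{for all }u<s\text{ with }|\gamma_u-\gamma_s|\le R.
\]
Within a set of diameter $R$, the sites $\gamma_s$ that satisfy this for a given $e$ have distinct values of $\langle\gamma_s,e\rangle$. Hence
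\begin{equation}\label{count}
\text{a box of side $R$ contains $\gamma_t$ for at most $AR$ $R$-records $t$.}
\end{equation}

Let $\Lambda$ be a large absolute constant, to be fixed in the next proof. Call $t$ \emph{$R$-regular} if $\Im\gamma_t>2\Lambda R$ and every $s\le t$ with $|\gamma_s-\gamma_t|\le\Lambda R$ satisfies
\begin{equation}\label{regular}
\mu_s<R^{1/5}y_t(R),\qquad\text{and}\qquad\mu_s<R^{-2}y_t(R)\ \text{ if $s$ is a mistake.}
\end{equation}

\begin{proposition}\label{geometry}
There are absolute constants $\Lambda$, $R_0$ and $\delta\in(0,1)$ such that, if $R\ge R_0$ and $t$ is an $R$-regular turn, then
\[
y_t(\Lambda R)\ge\Lambda^{1/2+\delta}y_t(R).
\]
If in addition $t$ is not an $R$-record, then $y_t(\Lambda R)\ge\Lambda^{1+\delta}y_t(R)$.
\end{proposition}
\begin{proof}
By symmetry we may use the coordinates \eqref{frame}. We write $y=y_t$, and we may assume that $y(\Lambda R)<\Lambda^2y(R)$. Let $w_1$ and $w_2$ be the points at which the ray first reaches distances $R$ and $\Lambda R$ from the tip. They are at hyperbolic distance at most $2\log\Lambda$, so (K) gives
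\begin{equation}\label{wide}
d\ge a\Lambda^{-3}R\qquad\text{on the ray between $w_1$ and $w_2$.}
\end{equation}
We shall use large absolute constants $C_0$ and $C_1$. The constant $\Lambda$ is chosen after them, and $R_0$ last.

\medskip\noindent\emph{Step 1: rolling a disk.}
Let $R_1=\Lambda R/C_1$, and let $Q$ be the open square $(-R_1,R_1)^2$. Take $\rho\in[\frac12\Lambda^{-4}R,\Lambda^{-4}R]$, and let $O$ be the component containing $w_1$ of
\[
\{z\in Q:\dist(z,\gamma[0,t])>\rho\}.
\]
The complement of the displayed set is connected, so $O$ is simply connected. After excluding finitely many values of $\rho$, its boundary is a Jordan curve. It consists of finitely many horizontal and vertical segments and arcs of radius $\rho$. Each arc is centered either at the tip or at a site $\gamma_s$ where the walk turns, on the outer side of that turn. At every corner of $\partial O$, the interior angle lies in $(0,\pi)$.

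We claim that if an arc of $\partial O$ is centered at $\gamma_s$, where $s\le t$, then $s$ is not a mistake, and every point $c$ of the arc satisfies
\begin{equation}\label{exposed}
\Im\varphi_s(c)\ge\rho^{-1/4}\mu_s.
\end{equation}
Indeed, $c$ is joined to $w_1$ by a Harnack chain in $U_t$ whose length is bounded in terms of $\Lambda$. Thus $\Im\varphi_s(c)\ge\Im\varphi_t(c)\ge a_\Lambda y(R)$ for some $a_\Lambda>0$. For large $R$, \eqref{exposed} follows from the first part of \eqref{regular}. The disk $B(c,\rho)$ contains an option at time $s$, so Harnack's inequality in this disk gives $\mu_s\ge a\rho^{-1}\Im\varphi_s(c)\ge R^{-2}y(R)$. By the second part of \eqref{regular}, $s$ is not a mistake.

Traverse $\partial O$ counterclockwise, and let $\nu$ be the angle of the inward normal, lifted to $\RR$. It is constant on segments, decreases continuously on arcs, and jumps upwards at corners. Its total increment is $2\pi$. Left turns produce arcs on the right side of the walk, and right turns produce arcs on its left side. By the claim, Lemma \ref{disk} and its mirror image restrict the normals on these arcs. For some integer $k$,
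\begin{equation}\label{normals}
\nu-\frac{k\pi}2\in
\begin{cases}
(-\pi/4+\theta,\,0]&\text{along the right side of the walk,}\\
[0,\,\pi/4-\theta)&\text{along its left side,}\\
\{0\}&\text{along }\partial Q.
\end{cases}
\end{equation}
We call $k$ the \emph{index}. On an arc centered at the tip, Lemma \ref{disk} gives $\nu\in(-\pi/4,\pi/2]$ modulo $2\pi$.

\medskip\noindent\emph{Step 2: the order of the two sides.}
A \emph{spoke} is a segment of length $\rho$ from a point of $\partial O$ to a point of $\gamma[0,t]$. Spokes lie outside $O$ and do not cross. Their cyclic order on $\partial O$ therefore agrees with the cyclic order of their ends on the boundary of the slit half-plane. That order is: left side, tip, right side, infinity. Each region left over between the spokes is cut off from $O$ in one of two ways. Either two spokes issue from a common corner, or two spokes are joined by a part of $\partial Q$.

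The ray meets no spoke after $w_1$. Up to $w_2$ this follows from \eqref{wide}. Suppose that a later point of the ray lay on a spoke. A spoke meets $U_t$ in a single segment ending on $\partial O$, so this point could be joined to $o_t$ by a curve in $U_t$ of diameter at most $5R_1$. For large $C_1$ this contradicts (GH). It follows that the region containing infinity is cut off by a part of $\partial Q$.

The tip is joined to $w_1\in O$ within distance $R$. Hence either $\partial O$ contains an arc centered at the tip, or the tip is cut off by two spokes from a corner in $B(0,2R)$. We call this arc or corner the \emph{junction}.

Let $\Gamma$ be the rest of $\partial O$, traversed from the junction back to the junction. It follows the right side of the walk at least until it first meets $\partial Q$, and it follows the left side after it last meets $\partial Q$. By \eqref{normals}, the index cannot change while $\nu$ decreases continuously. So the index is nondecreasing along $\Gamma$.

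Let $\nu_-,k_-$ and $\nu_+,k_+$ be the values at the start and at the end of $\Gamma$. Then
\[
\nu_-\le k_-\pi/2,\qquad\nu_+\ge k_+\pi/2,
\]
and across the junction the normal passes from $\nu_+-2\pi$ to $\nu_-$. If the junction is a corner, then $\nu_+-2\pi<\nu_-$, and so $k_+-k_-\le3$. In that case we rotate the picture to make $k_-=0$. If the junction is an arc, we choose the lift with $\nu\in(-\pi/4,\pi/2]$ on it. Then $\nu_->-\pi/4$ and $\nu_+-2\pi\le\pi/2$. In both cases,
\begin{equation}\label{six}
\text{the index along $\Gamma$ is nondecreasing and lies in }\{0,1,\dots,5\}.
\end{equation}
Where the index is $k$, the tangent makes an angle less than $\pi/4-\theta$ with the direction $(k-1)\pi/2$.

\medskip\noindent\emph{Step 3: circular arcs in $O$.}
Let $I\subset O$ be an arc of $\partial B(0,r)$, where $C_0R\le r\le R_1$. We claim that $I$ subtends an angle at most $2\pi-\theta$.

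Let $e$ be a unit vector within angle $\theta$ of $e^{-i\pi/4}$. Along $\Gamma$, the function $\langle z,e\rangle$ increases for indices $0,1$, decreases for $2,3$, and increases for $4,5$. The junction lies in $B(0,2R)$. Each of the two lines $\langle z,e\rangle=\pm3R$ therefore meets $\partial O$ at most twice, and so meets $O$ in at most one interval.

Suppose that $I$ subtends more than $2\pi-\theta$. For large $C_0$ we can choose $e$ so that $I$ contains both short closed arcs of $\partial B(0,r)$ between the two lines. These arcs and the two chords then form a loop in $O$ around the tip. This is impossible, since $O$ is simply connected.

\medskip\noindent\emph{Step 4: long arcs force a record.}
Suppose now that $I$ subtends more than $\pi-\theta$. We claim that $t$ is an $R$-record.

Consider the excursions of $\Gamma$ outside $\overline{B(0,3R)}$, and close each one with a chord. Their winding numbers about $I$ add up to $1$, so $I$ lies in the convex hull of one excursion $\Gamma'$.

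Suppose that the indices along $\Gamma'$ lie in some set $\{j,\dots,j+3\}$. For each unit vector $e$ within angle $\theta$ of the direction $(j-\frac12)\pi/2$, the function $\langle z,e\rangle$ first increases and then decreases along $\Gamma'$. So it is at least $-3R$ on $\Gamma'$, and hence on $I$. The angle of $I$ is then at most $\pi-2\theta+2\arcsin(3/C_0)$, which is a contradiction for large $C_0$.

Thus the index increases by at least $4$ along $\Gamma'$. The junction must be an arc, and by \eqref{six} the initial index $k$ of $\Gamma'$ is $0$ or $1$. The part of $\Gamma$ before $\Gamma'$ has indices in $\{0,1\}$, and the part after it has indices in $\{4,5\}$. On each of these two parts, $\langle z,e^{-i\pi/4}\rangle$ increases at rate at least $\sin\theta$. Their lengths are therefore at most $6R/\sin\theta$, and for large $\Lambda$ they do not reach $\partial Q$. So the first follows the right side of the walk and the second follows the left side. By \eqref{normals},
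\[
\nu\in(-\pi/4,\,k\pi/2]\ \text{ before }\Gamma',\qquad\nu-2\pi\in[k\pi/2,\,3\pi/4)\ \text{ after }\Gamma'.
\]

Put $e=i^k$. The derivative of $\langle z,e\rangle$ along $\partial O$ is $\sin(\nu-k\pi/2)$. The last display shows that the junction contains $\rho e$, and that this is a smooth point of $\partial O$ with inward normal $e$. It also shows that, along $\partial O\setminus\Gamma'$, the function $\langle z,e\rangle$ is nondecreasing up to $\rho e$ and nondecreasing in reverse beyond it. The cap
\[
\{z\in B(0,3R):\langle z,e\rangle>\rho\}
\]
therefore misses $\partial O$ and is contained in $O$. Consequently no site $z$ of $\gamma[0,t]$ with $|z|\le2R$ has $\langle z,e\rangle>0$, since $z+\rho e$ would lie in the cap.

If $k=1$, then $\gamma_{t+1}=e$, and $t$ is an $R$-record. Let $k=0$, and suppose that some site $z\ne0$ of $\gamma[0,t]$ has $|z|\le2R$ and $\Re z=0$. Then $z+\rho\in\partial O$. By the monotonicity just noted, $\partial O$ contains the vertical segment from $\rho$ to $z+\rho$. The walk would then have a vertical edge at its tip, contrary to \eqref{frame}. So $t$ is an $R$-record in this case too.

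\medskip\noindent\emph{Step 5: conclusion.}
Set $\vartheta=2\pi-\theta$ if $t$ is an $R$-record, and $\vartheta=\pi-\theta$ otherwise. Consider Brownian motion from $w_1$ that reaches $\partial B(0,R_1)$ inside $U_t$. Either it reaches $\partial B(0,R_1/2)$ inside $O$, or it first comes within distance $\rho$ of the walk and then moves a distance at least $R$. By (CT) and (B), the total probability is at most
\[
A\Lambda^{-\pi/\vartheta}+A(\rho/R)^{1/2}\le A\Lambda^{-\pi/\vartheta}.
\]
Let $G$ be the Green's function of $U_t$. It satisfies $G(\cdot,w_2)\le A$ on $\partial B(0,R_1)$, because this circle is at distance at least $d(w_2)/2$ from $w_2$. Hence
\[
\frac{2y(R)}{y(\Lambda R)}\le\log\frac{y(\Lambda R)+y(R)}{y(\Lambda R)-y(R)}=G(w_1,w_2)\le A\Lambda^{-\pi/\vartheta}.
\]
Since $\pi/(2\pi-\theta)>1/2$ and $\pi/(\pi-\theta)>1$, both claims follow for small $\delta$ and large $\Lambda$.
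\end{proof}

\subsection{The total weight of the turns}
From now on, a \emph{scale} is a positive integer power of $\Lambda$. The following inequality holds for every possible trajectory of the walk.

\begin{proposition}\label{sum}
There is an absolute constant $q$ such that, for every scale $N\ge R_0$ and all $n\ge N^q$,
\[
\sum_{t\ \mathrm{turn}}y_t(N)^2\le\frac{An^2}{N}+AN^q\sum_{s\ \mathrm{mistake}}\mu_s^2.
\]
\end{proposition}
\begin{proof}
Fix an integer $m\ge5$ with $2\delta m\ge3+2\delta$. Put $N_1=N^m$, $N_2=N_1^m$, $N_3=N_2^m$ and $q=6m^3$. We place each turn $t$ in the first of the following classes that applies.

\smallskip\noindent(1) \emph{$\Im\gamma_t\le2\Lambda N_3$.} There are at most $AnN_3$ such times, and $y_t(N)\le AN_3$ for each. They contribute at most $AnN_3^3\le An^2/N$.

\smallskip\noindent(2) \emph{The second part of \eqref{regular} fails at a scale $R\in[N_1,N_3]$.} Then $y_t(N)\le N_3^2\mu_s$ for some mistake $s$ with $|\gamma_s-\gamma_t|\le\Lambda N_3$. Each $s$ serves at most $AN_3^2$ times $t$. This class contributes at most $AN_3^6\sum_{s\ \mathrm{mistake}}\mu_s^2$.

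\smallskip\noindent(3) \emph{The first part of \eqref{regular} fails at a scale $R\in[N_1,N_3]$.} Let $s$ be a time for which it fails. Using both parts of Lemma \ref{basic}(ii),
\[
y_t(N)^2\le ANR^{-1}y_t(R)^2\le ANR^{-7/5}\mu_s^2\le ANR^{-12/5}y_s(R)^2.
\]
The box of side $R$ containing $\gamma_s$ serves at most $AR^2$ times $t$. By Lemma \ref{packing}, the contribution is at most $\sum_{R\ge N_1}ANR^{-2/5}n^2\le An^2/N$.

\smallskip
The remaining turns are regular at every scale in $[N_1,N_3]$, so Proposition \ref{geometry} can be iterated. Note that an $R$-record with $R\ge N_2$ is also an $N_2$-record.

\smallskip\noindent(4) \emph{$t$ is not an $N_2$-record.} Then $y_t(N)\le y_t(N_2)\le(N_2/N_3)^{1+\delta}y_t(N_3)$. By \eqref{alltimes}, the contribution is at most $AN_2^{2+2\delta}N_3^{-2\delta}n^2\le An^2/N$.

\smallskip\noindent(5) \emph{$t$ is an $N_2$-record.} Then $y_t(N)\le y_t(N_1)\le(N_1/N_2)^{1/2+\delta}y_t(N_2)$. By \eqref{count} and Lemma \ref{packing}, the contribution is at most $AN_1^{1+2\delta}N_2^{-2\delta}n^2\le An^2/N$.
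\end{proof}

\subsection{The locality theorem}
Fix two $n$-admissible pairs, and let $h_t$ and $h'_t$ be their weight functions along the same trajectory. Put $F_t=h_t'/h_t$ and
\[
\Delta_t=\max\Big\{\log\frac{F_t(z)}{F_t(z')}:z,z'\text{ options at time }t\Big\}.
\]
The next lemma plays the role of the tip estimate in \cite[Lemma 8]{STV19}. In the continuum one would have $\Delta_t\le A\mu_t/n$. The weaker form below allows for lattice effects in narrow passages. We postpone the proof to Section \ref{ratios}.

\begin{lemma}\label{tip}
With the maximum taken over scales $R\le An$,
\[
\Delta_t\le\frac An\max_RR^{-5/4}y_t(R).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Expectations and mistakes refer to the first pair $(D,v)$. By Lemmas \ref{basic} and \ref{bhp}, we have $\Delta_t\le A(\mu_t/n)^\alpha\le An^{-\alpha/2}$. We may therefore assume that $b\Delta_t\le1$.

Let $z^\circ$ be the option straight ahead if there is one, and any option otherwise. Set $X(z)=b\log(F_t(z)/F_t(z^\circ))$. The second transition law $p_t'$ is proportional to $p_te^X$. Since $|X|\le b\Delta_t\le1$ and $X(z^\circ)=0$,
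\[
H(p_t\,|\,p_t')=\log\EE_{p_t}e^X-\EE_{p_t}X\le\EE_{p_t}X^2\le b^2\Delta_t^2\,\PP(t\text{ is a turn}\mid\gamma_0,\dots,\gamma_t).
\]
The chain rule for relative entropy gives
\begin{equation}\label{chain}
H\big(P^{D,v}_{b,n}\,\big|\,P^{D',v'}_{b,n}\big)\le b^2\,\EE\sum_{t\ \mathrm{turn}}\Delta_t^2.
\end{equation}

Let $N\ge R_0$ be a scale, and let $n\ge N^q$. We split the maximum in Lemma \ref{tip} at $N$. By \eqref{alltimes} and Proposition \ref{sum},
\begin{align*}
n^2\sum_{t\ \mathrm{turn}}\Delta_t^2&\le A\sum_{t\ \mathrm{turn}}y_t(N)^2+A\sum_{N<R\le An}R^{-5/2}\sum_ty_t(R)^2\\
&\le AN^{-1/2}n^2+AN^q\sum_{s\ \mathrm{mistake}}\mu_s^2.
\end{align*}
The quantity $\mu_s$ is determined by $\gamma_0,\dots,\gamma_s$, and so
\[
\EE\sum_{s\ \mathrm{mistake}}\mu_s^2\le2(1-2^{-9})^b\,\EE\sum_s\mu_s^2\le Ae^{-b/512}n^2.
\]
Thus \eqref{chain} is at most $Ab^2(N^{-1/2}+N^qe^{-b/512})$. To finish, take $N$ to be the smallest scale exceeding both $R_0$ and $e^{b/(1024q)}$.
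\end{proof}

\subsection{Consequences for scaling limits}
\begin{proof}[Proof of Theorem \ref{sle}]
Describe curves in $\HH$ by the Loewner equation $\partial_sg_s=2/(g_s-W_s)$, and set
\[
T=\tfrac1{100}\wedge\inf\{s:|W_s|=\tfrac1{10}\}.
\]
The hull at time $T$ lies in $\overline{B(0,2/5)}$; see \cite[Lemma 4.13]{Law05}. Let $P$ and $P'$ be the laws of $W$, stopped at $T$, for $\SLE_\kappa$ with targets $\infty$ and $3$.

Relative entropy decreases under measurable maps and is jointly lower semicontinuous under weak convergence. Theorem \ref{main} therefore gives
\[
H(P\,|\,P')\le Ab^2e^{-ab}.
\]
Here, if driving functions converge, we stop them at $T$. If curves converge, we first stop them on leaving $B(0,r)$, where $r\in(1/2,1)$ is chosen so that stopping is almost surely continuous under both limit laws.

Under $P$ we have $W=\sqrt\kappa B$ for a standard Brownian motion $B$. By \cite{SW05}, under $P'$ the driving function satisfies
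\[
\dx W_s=\sqrt\kappa\,\dx B_s+\frac{\kappa-6}{W_s-g_s(3)}\,\dx s,\qquad s\le T.
\]
If $\kappa=0$, the two laws are singular, which is excluded. Otherwise, since $2\le g_s(3)-W_s\le4$ for $s\le T$, Girsanov's theorem yields
\[
H(P\,|\,P')=\frac{(\kappa-6)^2}{2\kappa}\,\EE_P\int_0^T\frac{\dx s}{(g_s(3)-W_s)^2}\ge\frac{(\kappa-6)^2}{32\kappa}\,\EE_PT\ge a\,\frac{(\kappa-6)^2}{\kappa(1+\kappa)}.
\]
The last expression is bounded away from $0$ for $|\kappa-6|\ge1$, and it is comparable to $(\kappa-6)^2$ otherwise. The theorem follows.
\end{proof}

\section{Estimates on ratios of discrete harmonic functions}\label{ratios}
It remains to prove Lemmas \ref{bhp} and \ref{tip}. We fix $t$, omit it from the notation, and write $Y=\Im\varphi$. For related comparisons of discrete and continuous Poisson kernels in rough domains, see \cite{LSW04,KL05,Che16}.

\subsection{The boundary Harnack principle}
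We first record two properties of simple random walk in conformal coordinates. The second is a variant of \cite[Lemma 5.3]{LSW04}.

\begin{lemma}\label{walk}
\begin{itemize}
\item[(i)] Consider a geodesic of $U$ that joins two sites, or a site to infinity. Each of its points is at bounded hyperbolic distance from a site. If the geodesic has length $\ell$, and $h$ is nonnegative and discrete harmonic within hyperbolic distance $A$ of it, then the values of $h$ at its endpoints agree up to a factor $Ae^{A\ell}$.
\item[(ii)] With probability at least $a$, simple random walk from $z\in\Omega$ leaves $\Omega$ before it visits a site with $|\varphi-\varphi(z)|>AY(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $w$ lie on the geodesic. The map $\psi_w$ sends the two endpoints to opposite radii of the disk. By (B) and (K), any curve joining them in $U$ must pass within distance $Ad(w)$ of $w$. A lattice path stays at distance $1/2$ from $\partial U$, so $d(w)\ge a$. Hence $w$ is at bounded hyperbolic distance from the center of its square.

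Now cut the geodesic into pieces of small constant hyperbolic length. Where $d\ge100$, apply the discrete Harnack inequality. Any other piece passes through a bounded number of adjacent squares, and the values of $h$ at neighboring sites agree up to a factor $4$.

(ii) Let $d=d(z)$, and let $\varepsilon$ be a small constant. If $d\le\varepsilon^{-2}$, the walk can leave $\Omega$ in a bounded number of steps, and we are done.

Otherwise, choose a curve from $z$ to $\partial U$ with diameter at most $Ad$, on which $|\varphi-\varphi(z)|\le AY(z)$. Such a curve exists, because a Brownian path has both properties with positive probability. Stop it at the first point $z'$ with $d(z')=\varepsilon d$. With probability bounded below in terms of $\varepsilon$, the random walk reaches $B(z',\varepsilon d/10)$ while staying within distance $\varepsilon d/10$ of the curve. From there, with probability at least $1/2$, it leaves $\Omega$ before moving a distance $\sqrt\varepsilon\,d$. By (B), the image under $\psi_z$ of this last piece has diameter at most $A\varepsilon^{1/4}$. For small $\varepsilon$ it therefore stays away from $\psi_z(\infty)$, which proves the claim.
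\end{proof}

\begin{proof}[Proof of Lemma \ref{bhp}]
We use the classical arguments of \cite{CFMS81} and \cite{BB91}. After translating and rescaling $\varphi$, we may take $\xi=0$ and $\sigma=1$, and we may assume that $\cD(0,1)$ is nonempty. By Lemma \ref{walk}(i), there is a site $z_0$ at bounded hyperbolic distance from $\varphi^{-1}(i)$. Normalize so that $h(z_0)=h'(z_0)=1$. If $A_0$ is large, the same lemma gives
\begin{equation}\label{poly}
aY^A\le h,h'\le AY^{-A}\qquad\text{on }\cD(0,5).
\end{equation}

First we show that $h\le A$ on $\cD(0,4)$; the same then holds for $h'$. If $h(z)$ is large, then $Y(z)\le Ah(z)^{-a}$ by \eqref{poly}. By Lemma \ref{walk}(ii), there is a site $z'$ with $|\varphi(z')-\varphi(z)|\le AY(z)$ and $h(z')\ge(1+a)h(z)$. Starting from a sufficiently large value, we can repeat this forever without leaving the finite set $\cD(0,5)$, which is absurd.

Next let $r_k=1+1/k$, and let $m_k$ be the maximum of $h'/h$ on $\cD(0,r_k)\cap\{Y\ge2^{-k}\}$, for $k$ at least a large constant. Start a random walk at a site $z\in\cD(0,r_{k+1})$ with $2^{-k-1}\le Y(z)<2^{-k}$. Stop it when it leaves $\cD(0,r_k)\cap\{Y<2^{-k}\}$. By repeated use of Lemma \ref{walk}(ii), it stops at a site of $\Omega\setminus\cD(0,r_k)$ with probability at most $A\exp(-a2^k/k^2)$. Optional stopping and \eqref{poly} give
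\[
m_{k+1}\le m_k+A2^{Ak}\exp(-a2^k/k^2).
\]
Thus $h'\le Ah$ on $\cD(0,1)$. The reverse bound follows by symmetry, and this proves the first assertion.

Finally, apply the first assertion on $\cD(0,\sigma/A)$ to the pair $h$ and $h'-h\min_{\cD(0,\sigma)}F$. (If the second function vanishes at the reference site, it vanishes on the smaller set, by Lemma \ref{walk}(i).) This shows that dividing the radius by $A$ reduces the oscillation of $F$ by a factor $1-a$. Iteration gives the second assertion.
\end{proof}

\subsection{The sharp exponent}
Where the domain is wide, the exponent $\alpha$ in Lemma \ref{bhp} can be replaced by $1$. We prove this by a Campanato iteration, as in the large-scale regularity theory of Avellaneda and Lin \cite{AL87}. Write
\[
\omega(\sigma)=\osc_{\cD(0,\sigma)}F,\qquad d_\sigma=d(\varphi^{-1}(i\sigma)).
\]
By the proof of Lemma \ref{walk}(i), $d_\sigma\ge a$ for $\sigma\ge\mu$.

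\begin{lemma}\label{sharp}
Let $h$ and $h'$ be positive and discrete harmonic on $\cD(0,A_0\sigma)$. Then, for $\mu\le\sigma'\le\sigma$,
\[
\omega(\sigma')\le A\,\frac{\sigma'}{\sigma}\exp\Big(A\int_{\sigma'}^\sigma d_u^{-\alpha}\,\frac{\dx u}{u}\Big)\,\omega(\sigma).
\]
\end{lemma}
\begin{proof}
\emph{Approximation at one scale.} We claim that for $\mu\le u\le\sigma/4$ there is a smooth function $F_u$ on $\overline{B(0,u)}$ with
\begin{equation}\label{approx}
u|\nabla F_u|+u^2|\nabla^2F_u|\le A\omega(4u),\qquad|F-F_u\circ\varphi|\le Ad_u^{-\alpha}\omega(4u)\ \text{ on }\cD(0,u).
\end{equation}
If $d=d_u$ is bounded, a constant will do, so let $d$ be large. Rescale $\varphi$ so that $u=1$, and normalize $h$ to equal $1$ at a site nearest to $\varphi^{-1}(i)$. After an affine change of $F$, we may suppose that $\omega(4)=1$ and that $f=Fh$ satisfies $|f|\le h\le A$ on $\cD(0,4)$. Iterating Lemma \ref{walk}(ii) then gives $|f|\le h\le AY^\alpha$ on $\cD(0,7/2)$.

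Put $\eta=d^{-1/100}$ and $V=\{w:|w|<3,\ \Im w>\eta\}$. By (K), the set $\varphi^{-1}(V)$ has diameter at most $A\eta^{-2}d$, and its distance from $\partial U$ is at least $a\eta^2d$. Extend $f$ to be constant on unit squares, and let $f_*$ be its convolution with a smooth bump of radius $\eta^3d$. The discrete gradient estimate gives $|f_*-f|\le A\eta$ on $\varphi^{-1}(V)$. The function $f_*$ has the discrete mean value property at every point of this set, so Taylor's formula gives
\[
|\Delta f_*|\le A\sup|\nabla^4f_*|\le A(\eta^3d)^{-4}.
\]
Hence $f_*$ differs from the harmonic function with the same boundary values by at most $A\eta^{-16}d^{-2}\le A\eta$.

Transfer this harmonic function to $V$, and replace its values on the bottom side by zero. This changes it by at most $A\eta^\alpha$. Translate it down by $\eta$ and extend it by odd reflection. We obtain a bounded harmonic function $\tilde f$ on $B(0,2)$ which vanishes on $\RR$ and satisfies
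\[
|f-\tilde f\circ\varphi|\le A\eta^\alpha\qquad\text{on }\cD(0,3/2).
\]

The same construction applied to $h$ gives $\tilde h$. It is positive in the upper half-disk, with $\tilde h(i)\ge a$, so $\tilde h(w)/\Im w$ is smooth and bounded below on $B(0,3/2)$. Thus $F_u=\tilde f/\tilde h$ has bounded derivatives there. At sites with $Y\ge a\eta^{\alpha/2}$, it approximates $F$ to within $A\eta^{\alpha/2}$. Any lower site can be compared with a site above it at height about $\eta^{\alpha/2}$. By Lemma \ref{bhp} and the smoothness of $F_u$, this costs another positive power of $\eta$. After decreasing $\alpha$, we obtain \eqref{approx}.

\smallskip\noindent\emph{Iteration.} Let $\lambda$ be a small constant. For those $j\ge0$ with $u_j=\lambda^j\sigma/4\ge\sigma'$, put
\[
x_j=\omega(4u_j)/u_j,\qquad\beta_j=\nabla F_{u_j}(0),\qquad\varepsilon_j=d_{u_j}^{-\alpha/2}.
\]
Taylor's formula and \eqref{approx} give
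\[
x_{j+1}\le8|\beta_j|+A\lambda x_j+A\lambda^{-1}\varepsilon_jx_j.
\]
We fix $\lambda$ so that the coefficient $A\lambda$ is at most $1/2$.

Next we compare consecutive approximations. By \eqref{approx}, we have $|F_{u_{j+1}}-F_{u_j}|\le A\varepsilon_j^2u_jx_j$ at the images of the sites of $\cD(0,u_{j+1})$. By (K), these images are $A\varepsilon_j^2u_j$-dense in the half-disk, provided $\alpha$ is small. So the same bound holds throughout the half-disk. Interpolating with the bound on second derivatives yields
\[
|\beta_{j+1}-\beta_j|\le A\varepsilon_jx_j.
\]
Therefore $M_j=\max(x_j,16|\beta_j|)$ satisfies $M_{j+1}\le(1+A\varepsilon_j)M_j$ and $M_0\le Ax_0$. By (K), the sum of the $\varepsilon_j$ is at most $A+A\int_{\sigma'}^\sigma d_u^{-\alpha/2}\,\dx u/u$. The lemma follows on renaming $\alpha/2$ as $\alpha$.
\end{proof}

\subsection{The estimate at the tip}
We can now show that $n\Delta_t\le A\max_RR^{-5/4}y_t(R)$. The idea is to apply Lemma \ref{sharp} beyond the last narrow passage on the ray. If that passage is far from the tip, the tip is so well screened that a cruder bound suffices for the rest of the ray.

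\begin{proof}[Proof of Lemma \ref{tip}]
Normalize $F=F_t$ to equal $1$ at an option. By Lemma \ref{basic}, there is a constant $C$ such that all options lie in $\cD(0,C\mu)$. Put $W(s)=\omega(C\mu e^s)$ and $d(s)=d(\zeta(s))$. Define $L$ by $\mu e^L=an$, with $a$ so small that $\{|\varphi|\le A_0C\mu e^L\}\subset S_{3n/2}$. By Lemma \ref{bhp},
\[
\Delta_t\le AW(0),\qquad W(L)\le A.
\]

Let $s_*$ be the largest $s\in[0,L]$ with $d(s)\le(2+s)^{2/\alpha}$; it exists because $d(0)\le1$. Then $\int_{s_*}^Ld(s)^{-\alpha}\,\dx s\le1$, and Lemma \ref{sharp} gives
\begin{equation}\label{outer}
W(s_*)\le A\mu e^{s_*}/n.
\end{equation}
Let $r=\max_{s\le s_*}|\zeta(s)-\gamma_t|$. Then $1\le r\le An$ and $\mu e^{s_*}\le y(2r)$. We shall prove that
\begin{equation}\label{goal}
W(0)\le Ar^{-5/4}y(2r)/n.
\end{equation}
The lemma then follows by rounding $2r$ up to a scale.

If $r$ is bounded, \eqref{goal} follows from \eqref{outer}, since $W$ is nondecreasing. So let $r$ be large. If $s_*\ge(\log r)^2$, then Lemma \ref{bhp} gives $W(0)\le Ar^{-2}W(s_*)$, which is again enough.

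Suppose finally that $s_*<(\log r)^2$. Then $d(0)$ and $d(s_*)$ are at most $r^{0.01}$. The speed of the ray is comparable to $d(s)$, so $d(s)\ge r^{0.99}$ at some $s\in[0,s_*]$. Hence $[0,s_*]$ contains two intervals with disjoint interiors, on each of which $d$ stays above $r^{0.01}$ and moves between $r^{0.01}$ and $r^{0.99}$. By (K), each has length at least $0.49\log r-A$. The integral of $d^{-\alpha}$ over each is bounded. Applying Lemma \ref{sharp} on both, we obtain
\[
W(0)\le Ar^{-0.98}W(s_*).
\]
Moreover, the ray must move a distance at least $r$ from $\zeta(s_*)$ before it reaches distance $2r$ from the tip. Since $d(s_*)\le r^{0.01}$, estimate (K) gives $\mu e^{s_*}\le Ar^{-0.49}y(2r)$. Combining these bounds with \eqref{outer} proves \eqref{goal}.
\end{proof}

\end{document}
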